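\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\M}{\mathfrak M}
\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The standard groupoid in the Hilbert space topology]{The standard groupoid of a von Neumann algebra\\ in the Hilbert space topology}
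\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belti\c t\u a and Odzijewicz showed that the Hilbert space $\H$ of a standard form of a von Neumann algebra $\M$ is a groupoid over $\M_*^+$, which becomes a Banach-Lie groupoid with a multiplicative presymplectic form once the topology of $\H$ is refined. We work with the original norm and symplectic form. For every $\M$, the groupoid is topological, its source and target maps are open, and its multiplication satisfies a sharp Lipschitz estimate. The graph of the multiplication is Lagrangian at every point, singular points included. If $\M$ is infinite-dimensional, no nonempty open subgroupoid is a Lie groupoid in this topology. We also prove a converse. A groupoid structure on a complex Hilbert space comes from a von Neumann algebra, necessarily unique, if and only if $0$ is a unit, the scalar product is a positive definite function on the product groupoid, and the target fibres are equidistant.
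\\
\emph{Keywords:} von Neumann algebra, standard form, symplectic groupoid, Lagrangian cone, self-dual cone
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular theory realizes every von Neumann algebra $\M$ in a standard form $(\M,\H,J,\P)$, and the imaginary part of the scalar product makes $\H$ a strongly symplectic manifold. Belti\c t\u a and Odzijewicz \cite{BO} observed that the polar decomposition also makes $\H$ a groupoid over $\P\simeq\M_*^+$, the \emph{standard groupoid}. Their main theorem provides a finer manifold structure $\widetilde\H$ in which this is a Banach-Lie groupoid \cite[Th.~6.8]{BO}. The symplectic form pulls back to a closed 2-form on $\widetilde\H$, for which the graph of the multiplication is isotropic \cite[Prop.~6.11]{BO}.

In $\widetilde\H$ every transitive subgroupoid is open and the 2-form is degenerate. These results therefore do not compare arrows over different orbits, and they stop short of the defining property of a symplectic groupoid \cite{We87}, that the graph of the multiplication be Lagrangian. Both limitations disappear when one works in $\H$ itself. We prove that \emph{$\H\tto\M_*^+$ is a topological groupoid for the norm topologies, with open source and target maps, and that
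\begin{equation}\label{lip}
\|\xi\bullet\eta-\xi'\bullet\eta'\|\le\|\xi-\xi'\|+\|\eta-\eta'\|
\end{equation}
for any two composable pairs} (Theorem~\ref{top}). We then compute the tangent and normal cones of the graph $\Lambda$ of the multiplication and find that \emph{$\Lambda$ is Lagrangian at every point $Z$, in the sense that}
\begin{equation}\label{lag}
T_Z\Lambda\cap(-T_Z\Lambda)=iN_Z\Lambda
\end{equation}
(Theorem~\ref{main}). For a submanifold this is the usual condition. It implies that a Hamiltonian flow preserves $\Lambda$ exactly when the Hamiltonian is constant on $\Lambda$, and it contains the multiplicativity result of \cite{BO} (Corollary~\ref{flows}). One cannot ask for smoothness in addition: if $\dim\M=\infty$, then no nonempty open subgroupoid has a Lie groupoid structure compatible with the norm topology (Proposition~\ref{notLie}).

The authors of \cite{BO} ask why such Poisson geometric structures occur in the theory of von Neumann algebras. The source of \eqref{lip} and of the isotropy of $\Lambda$ turns out to be a single fact: the scalar product is a positive definite function on the groupoid $\H\times\H$. This leads to a converse. \emph{Standard groupoids are exactly the groupoid structures on complex Hilbert spaces for which $0$ is a unit, the scalar product is positive definite in this sense, and the target fibres are equidistant} (Theorem~\ref{converse}). No algebra, cone or conjugation is given in advance, and no continuity is assumed.

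Let us indicate the closest earlier work. The Lipschitz estimate for the source and target maps is known: it is due to Araki and Yamagami \cite{AY81}, and was refined for Hilbert-Schmidt operators by Kittaneh \cite{Ki86}. For such operators the $2\times2$ case of our positivity property appears in \cite{Za22}. The distance between target fibres is the Bures distance, see \cite{Ar72}. Topologies on the groupoid of partial isometries were studied in \cite{OS11}, and smooth theories of infinite-dimensional Lie and Poisson groupoids are developed in \cite{BGJP19,PC25}. Standard forms were characterized through oriented self-dual cones by Connes \cite{Co74} and through matrix orderings by Schmitt and Wittstock \cite{SW82}. We do not use those characterizations, but we borrow Connes' Lie algebra of a cone. We also use an idea from Riemannian foliations, that the quadratic forms constant on equidistant leaves form a Jordan algebra \cite{MR}.

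\textbf{Outline of this paper.} Section~\ref{S2} fixes the notation. In Section~\ref{S3} we establish the three properties just listed, deduce the metric results, and find the obstruction to smoothness. Section~\ref{S4} is devoted to the Lagrangian property. In Section~\ref{S5} we reconstruct the algebra from the groupoid. Section~\ref{S6} contains examples for type~I factors and one open question.

\section{Preliminaries}\label{S2}

Hilbert spaces are complex, nonzero, and of arbitrary dimension. Scalar products are antilinear in the first variable, and $\omega:=\Im\ip\cdot\cdot$. For real subspaces, orthogonality refers to $\Re\ip\cdot\cdot$.

\subsection{Standard forms}
A \emph{standard form} \cite{Ha75} consists of a von Neumann algebra $\M$ on $\H$, a conjugation $J$, and a self-dual cone $\P$ fixed pointwise by $J$, such that $J\M J=\M'$, $JzJ=z^*$ for central $z$, and $xJxJ\P\subseteq\P$ for $x\in\M$. We write $\xi x:=Jx^*J\xi$, so that the last condition reads $x\P x^*\subseteq\P$. The following facts are in \cite{Ha75} and \cite[\S2.5]{BR87}.

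The map $h\mapsto\ip h{\cdot\,h}$ is a homeomorphism $\P\to\M_*^+$. For $h\in\P$ let $p=\supp h$ be the least projection of $\M$ with $ph=h$. Then $\overline{h\M}=p\H$ and $\overline{\M h}=\H p$. The algebra $p\M p$ is standard on $p\H p$, with cone $p\P p$ and cyclic separating vector $h$. If $\Delta$ is the modular operator of $h$, then $p\M ph$ is a core of $\Delta^{1/2}$, and $\Delta^{1/2}xh=hx$ for $x\in p\M p$. The set $\Delta^{1/4}(p\M p)^+h$ is a dense subset of $p\P p$. Consequently the interval
$$I_h:=\{y\in p\P p: h-y\in\P\}$$
spans a dense subspace of $p\H p$.

\subsection{The standard groupoid}
Each $\xi\in\H$ has a unique polar decomposition $\xi=uh$, with $h\in\P$, $u\in\M$ and $u^*u=\supp h$. The standard groupoid \cite[Th.~6.3]{BO} has unit space $\P$ and structural maps
$$\bs(\xi)=h,\qquad \bt(\xi)=uhu^*,\qquad \xi^{-1}=J\xi,\qquad \xi\bullet\eta=u\eta\quad\text{if }\bt(\eta)=h.$$
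For $x\in\M$ one has
\begin{equation}\label{expect}
\ip\xi{x\xi}=\ip{\bt(\xi)}{x\bt(\xi)},\qquad \ip\xi{\xi x}=\ip{\bs(\xi)}{x\bs(\xi)},
\end{equation}
and these equalities determine $\bt(\xi)$ and $\bs(\xi)$ in $\P$.

\subsection{Tangent and normal cones}
Let $S$ be a closed subset of a Hilbert space and $Z\in S$. The \emph{tangent cone} $T_ZS$ consists of the limits of sequences $(Z_n-Z)/\tau_n$ with $Z_n\in S$ and $\tau_n\downarrow0$. The \emph{normal cone} $N_ZS$ consists of the vectors $\nu$ with
$$\Re\ip\nu{Z'-Z}\le o(\|Z'-Z\|)\qquad\text{as }Z'\to Z\text{ in }S.$$
It is closed and convex, and $\Re\ip\nu X\le0$ for $\nu\in N_ZS$, $X\in T_ZS$. If $S$ is a submanifold, then $iN_ZS$ is the $\omega$-orthogonal of $T_ZS$.

We use the invariance theorem of Brezis \cite{Br70}: if $X$ is a locally Lipschitz vector field and $\dist(Z+\tau X(Z),S)=o(\tau)$ as $\tau\downarrow0$ for every $Z\in S$, then forward integral curves of $X$ that start in $S$ remain in $S$.

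\section{Metric structure of the standard groupoid}\label{S3}

In this section we isolate three properties of the standard groupoid and derive its metric structure from them alone, so that the results can be used again in Section~\ref{S5}.

\subsection{Hilbertian groupoids}
Consider an abstract groupoid whose set of arrows is a Hilbert space $\H$. We identify its objects with the set $\P\subseteq\H$ of unit arrows, and denote source, target and product by $\bs,\bt,\bullet$.

\begin{defn}
The groupoid is \emph{Hilbertian} if the following conditions hold.
\begin{enumerate}[(G1)]
\item The vector $0$ is a unit.
\item If $\gamma_1,\dots,\gamma_n$ have a common source and $\gamma_1',\dots,\gamma_n'$ have a common source, then the matrix
$\bigl(\ip{\gamma_\alpha\bullet\gamma_\beta^{-1}}{\gamma'_\alpha\bullet\gamma_\beta'^{-1}}\bigr)_{\alpha,\beta}$
is positive semidefinite.
\item For each $k\in\P$, the function $\dist(\cdot,\bt^{-1}(k))$ is constant on the fibres of $\bt$.
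\end{enumerate}
\end{defn}

Condition (G2) says that the scalar product is a positive definite function on the product groupoid, in the usual sense \cite{Re97}. Condition (G3) is a metric version of the requirement that $\bt$ be a Riemannian submersion, compare \cite{dHF18}.

\begin{prop}\label{forward}
Every standard groupoid is Hilbertian.
\end{prop}

\begin{proof}
Condition (G1) is clear. For (G2), take polar decompositions $\gamma_\alpha=u_\alpha h$ and $\gamma'_\alpha=v_\alpha k$. Then $\gamma_\alpha\bullet\gamma_\beta^{-1}=u_\alpha hu_\beta^*$. For scalars $c_\alpha$ and $w:=\sum c_\alpha u_\alpha^*v_\alpha$ we get
$$\sum_{\alpha,\beta}c_\alpha\overline{c_\beta}\,\ip{u_\alpha hu_\beta^*}{v_\alpha kv_\beta^*}=\ip h{wkw^*}\ge0.$$

If $\bt(\xi)=\bt(\xi')$, then $\|\xi\|=\|\xi'\|$, and the polar decompositions give $\xi'=\xi v$ with $v\in\M$, $\|v\|\le1$. By the Russo-Dye theorem \cite{RD66}, $v$ lies in the closed convex hull of the unitary group $U(\M)$. Hence $\sup_{w\in U(\M)}\Re\ip{\xi'}{\xi w}\ge\|\xi'\|^2$, that is, $\xi'\in\overline{\xi U(\M)}$. The function in (G3) is continuous and invariant under right multiplication by $U(\M)$, so (G3) follows.
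\end{proof}

\subsection{The Lipschitz estimate}
Let $(\xi,\eta)$ and $(\xi',\eta')$ be composable pairs in a Hilbertian groupoid. Condition (G2), applied to $(\gamma_1,\gamma_2,\gamma_3)=(\xi\bullet\eta,\eta,\bs(\eta))$ and to its primed version, gives a positive semidefinite matrix $G$ with upper triangle
\begin{equation}\label{G}
\begin{pmatrix}
\ip{\bt(\xi)}{\bt(\xi')}&\ip\xi{\xi'}&\ip{\xi\bullet\eta}{\xi'\bullet\eta'}\\
&\ip{\bs(\xi)}{\bs(\xi')}&\ip\eta{\eta'}\\
&&\ip{\bs(\eta)}{\bs(\eta')}
\end{pmatrix}.
\end{equation}
We write $G_{\alpha\beta}=\ip{v_\alpha}{v_\beta}$ with $v_1,v_2,v_3\in\mathbb C^3$.

\begin{lem}\label{basic}
Every Hilbertian groupoid has the following properties.
\begin{enumerate}[{\rm(i)}]
\item The inversion is a conjugation $J$. One has $\ip hk\ge0$ for $h,k\in\P$, and
\begin{equation}\label{CS}
|\ip\xi{\xi'}|^2\le\ip{\bt(\xi)}{\bt(\xi')}\,\ip{\bs(\xi)}{\bs(\xi')}.
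\end{equation}
\item $\|\bs(\xi)\|=\|\bt(\xi)\|=\|\xi\|$.
\item The inequality \eqref{lip} holds, and
\begin{equation}\label{AY}
\|\bs(\xi)-\bs(\xi')\|^2+\|\bt(\xi)-\bt(\xi')\|^2\le2\|\xi-\xi'\|^2.
\end{equation}
\item Whenever the products are defined,
$$\ip{\xi\bullet\eta}{\xi\bullet\eta'}=\ip\eta{\eta'},\qquad\ip{\xi\bullet\eta}{\xi'\bullet\eta}=\ip\xi{\xi'}.$$
In particular, $\xi\mapsto\xi\bullet\eta$ extends to a linear isometry $R_\eta$ defined on the closed linear span of $\bs^{-1}(\bt(\eta))$.
\item $\dist(\xi,\bt^{-1}(k))\le\|\bt(\xi)-k\|$ for $\xi\in\H$, $k\in\P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $G_{21}=\overline{G_{12}}$, the inversion is an involution that conjugates all scalar products. It is therefore antilinear and isometric. The other claims express the positivity of the upper left $2\times2$ block of $G$.

(ii) By (G1) and \eqref{CS} with $\xi'=\xi$, we have $\bt^{-1}(0)=\{0\}$. So (G3) with $k=0$ gives $\|\xi\|=\|\bt(\xi)\|$. Finally, $\bs=\bt\circ J$.

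(iii) Put $d_{\alpha\beta}:=\|\gamma_\alpha\bullet\gamma_\beta^{-1}-\gamma'_\alpha\bullet\gamma_\beta'^{-1}\|$. By (ii), $d_{\alpha\beta}^2=\|\xi\|^2+\|\xi'\|^2-2\Re G_{\alpha\beta}$, and hence
\begin{equation}\label{d}
d_{\alpha\beta}^2=\|v_\alpha-v_\beta\|^2+\tfrac12(d_{\alpha\alpha}^2+d_{\beta\beta}^2).
\end{equation}
This gives \eqref{AY}. It also shows that $d_{12},d_{23},d_{13}$ are the side lengths of the triangle with vertices $(v_\alpha,d_{\alpha\alpha}e_\alpha/\sqrt2)$, where $e_1,e_2,e_3$ are orthonormal. So $d_{13}\le d_{12}+d_{23}$, which is \eqref{lip}.

(iv) If $\xi=\xi'$, then $v_1=v_2$ by \eqref{d}, so $G_{13}=G_{23}$. If $\eta=\eta'$, then $v_2=v_3$, so $G_{13}=G_{12}$.

(v) By (G3) we may replace $\xi$ by $\bt(\xi)$, and $k\in\bt^{-1}(k)$.
\end{proof}

\begin{thm}\label{top}
For every von Neumann algebra $\M$, the standard groupoid $\H\tto\M_*^+$ is a topological groupoid for the norm topologies of $\H$ and $\M_*$. Its source and target maps are open. Its multiplication satisfies \eqref{lip}, and neither coefficient in \eqref{lip} can be lowered.
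\end{thm}

\begin{proof}
Combine Proposition~\ref{forward}, Lemma~\ref{basic} and the homeomorphism $\P\simeq\M_*^+$. Openness follows from Lemma~\ref{basic}(v). By Lemma~\ref{basic}(iv), equality holds in \eqref{lip} whenever $\xi=\xi'$ or $\eta=\eta'$.
\end{proof}

\subsection{The obstruction to smoothness}
In a Banach-Lie groupoid the structural maps are smooth and the source map is a submersion \cite{BGJP19}.

\begin{prop}\label{notLie}
A nonempty open subgroupoid $\mathcal G\subseteq\H$ admits a Banach-Lie groupoid structure compatible with the norm topology if and only if $\dim\M<\infty$ and all units of $\mathcal G$ have support $1$.
\end{prop}

\begin{proof}
If $\dim\M<\infty$, we may take $\H=\M$, and the polar decomposition is smooth on the invertible elements. This proves sufficiency.

Conversely, let $h$ be a unit of a Banach-Lie groupoid. Choose coordinates $(m,v)$ near $h$ in which the source map is $(m,v)\mapsto m$ and the units are given by $v=0$. Let $\kappa(m,v)$ be the second coordinate of the inverse of $(m,v)$. Then $\kappa(m,0)=0$. Differentiating the identity $g^{-1}g=h$ along the source fibre gives $\partial_v\kappa=-\mathrm{id}$ at $h$. Thus $\|\kappa(m,v)+v\|\le\|v\|$ near $h$, so every arrow near $h$ that equals its inverse is a unit. In our situation, every $J$-fixed vector near $h$ must belong to $\P$.

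If $\dim\M=\infty$ or $\supp h\ne1$, there are nonzero projections $e_n\in\M$ with $e_nh\to0$. Choose $k_n\in e_n\P e_n$ of norm one. For each $\varepsilon>0$ we have $\ip{k_n}{h-\varepsilon k_n}\to-\varepsilon$, so $h-\varepsilon k_n\notin\P$ for large $n$. This is a contradiction.
\end{proof}

\section{Symplectic structure of the standard groupoid}\label{S4}

Fix a standard form. The map $\mathrm{id}\oplus\mathrm{id}\oplus J$ is a real isometry of $\H^3$ that transforms $\omega\oplus\omega\oplus(-\omega)$ into the form $\Omega:=\Im\ip\cdot\cdot$ of $\H^3$. It allows us to identify the graph of the multiplication with
$$\Lambda:=\{(\xi_1,\xi_2,J(\xi_1\bullet\xi_2)):\bs(\xi_1)=\bt(\xi_2)\}.$$
By Theorem~\ref{top} this cone is closed. It is invariant under cyclic permutations. Throughout this section $j\in\mathbb Z/3$ and $\theta:=e^{2\pi i/3}$.

Every $Z=(\xi_j)\in\Lambda$ can be written as
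\begin{equation}\label{param}
\xi_j=u_jhu_{j+1}^*,\qquad h=\bt(\xi_1),\qquad u_j^*u_j=u_1=p:=\supp h.
\end{equation}
Conversely, if $u_j^*u_j=p$ for some projection $p$ and all $j$, then $(u_jyu_{j+1}^*)\in\Lambda$ for all $y\in p\P p$. The group $U(\M)^3$ acts on $\H^3$ by $(\xi_j)\mapsto(g_j\xi_jg_{j+1}^*)$ and preserves $\Lambda$. We extend the derived representation to $x\in\M^3$ by
$$\rho(x)(\xi_j):=(x_j\xi_j-\xi_jx_{j+1}).$$
By \eqref{expect}, for every $Z'=(\xi_j')\in\H^3$,
\begin{equation}\label{moment}
\ip{Z'}{\rho(x)Z'}=\sum_j\Bigl(\ip{\bt(\xi_j')}{x_j\bt(\xi_j')}-\ip{\bs(\xi_{j-1}')}{x_j\bs(\xi_{j-1}')}\Bigr).
\end{equation}
In particular, this expression vanishes on $\Lambda$.

\subsection{A global isotropy inequality}
For $Z,Z'\in\Lambda$ put
$$D(Z,Z'):=\sum_j\ip{\bt(\xi_j)}{\bt(\xi_j')}-\Re\ip Z{Z'}.$$

\begin{lem}\label{iso}
For all $Z,Z'\in\Lambda$ one has
$\sqrt3\,|\Omega(Z,Z')|\le D(Z,Z')\le\frac12\|Z-Z'\|^2$.
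\end{lem}

\begin{proof}
Let $G$ be the matrix \eqref{G} for the pairs $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$. Then $\ip Z{Z'}=G_{12}+G_{23}+G_{31}$. Evaluating $G$ on the vectors $(\theta^{\pm j})_j$ gives
$$0\le\operatorname{Tr}G+2\Re\bigl(\theta^{\pm1}\ip Z{Z'}\bigr)=D(Z,Z')\mp\sqrt3\,\Omega(Z,Z').$$
The second inequality holds because $\operatorname{Tr}G\le\frac12(\|Z\|^2+\|Z'\|^2)$.
\end{proof}

Both inequalities are equalities for $Z'=\theta Z$.

\subsection{The Lagrangian property}
Fix $Z\in\Lambda$ as in \eqref{param}. Put $p_j:=u_ju_j^*$, $q_j:=1-p_j$, and
$$W_Z:=\bigoplus_jq_j\H q_{j+1},\qquad Y(y):=(u_jyu_{j+1}^*)_j\quad\text{for }y\in p\H p.$$
Let $L_Z$ be the closed real linear span of the vectors $\rho(x)Z$ with $x=-x^*\in\M^3$ and the vectors $Y(y)$ with $y\in I_h$. Note that $Z=Y(h)\in L_Z$.

\begin{lem}\label{L}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item If $X\in L_Z+(\Lambda\cap W_Z)$, then $\dist(Z+\tau X,\Lambda)=o(\tau)$ as $\tau\downarrow0$.
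\item $iL_Z\subseteq N_Z\Lambda$, and $\Omega$ vanishes on $L_Z\times L_Z$.
\item One has the real orthogonal decomposition $\H^3=L_Z\oplus iL_Z\oplus W_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The set of vectors with the asserted property is closed. So we may assume $X=\rho(x)Z+Y(y)+R$, where $x=-x^*$, $y$ is a real linear combination of elements of $I_h$, and $R\in\Lambda\cap W_Z$. Write $R=(v_jkv_{j+1}^*)$ as in \eqref{param}. Then $v_jv_j^*\le q_j$, and in particular $e:=\supp k$ is orthogonal to $p$. Hence $w_j:=u_j+v_j$ satisfies $w_j^*w_j=p+e$. For small $\tau\ge0$,
$$Z+\tau Y(y)+\tau R=\bigl(w_j(h+\tau y+\tau k)w_{j+1}^*\bigr)_j\in\Lambda.$$
Applying $e^{\tau\rho(x)}$ gives a curve in $\Lambda$ with initial velocity $X$.

(ii) Let $Z'\in\Lambda$ and $\delta:=Z'-Z$. For $x=-x^*$, the vanishing of \eqref{moment} at $Z$ and $Z'$ gives
$$2i\,\Omega(\rho(x)Z,\delta)=\ip\delta{\rho(x)\delta}=O(\|\delta\|^2).$$
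For $y\in I_h$, both $Y(y)$ and $Y(h-y)$ lie in $\Lambda$, and
$$D(Y(y),Z')+D(Y(h-y),Z')=D(Z,Z').$$
By Lemma~\ref{iso} both summands are nonnegative, and $\sqrt3\,|\Omega(Y(y),Z')|\le\frac12\|\delta\|^2$. Taking $Z'=Z$ shows $\Omega(Y(y),Z)=0$, so $\Omega(Y(y),\delta)=O(\|\delta\|^2)$.

Since $\Omega(X,\delta)=\Re\ip{iX}\delta$ and $N_Z\Lambda$ is a closed convex cone, we obtain $iL_Z\subseteq N_Z\Lambda$. By (i), $L_Z\subseteq T_Z\Lambda$, and therefore $L_Z\perp iL_Z$.

(iii) The sum $V:=L_Z\oplus iL_Z$ is a closed complex subspace orthogonal to $W_Z$. It contains $\rho(x)Z$ for all $x\in\M^3$ and $Y(y)$ for all $y\in p\H p$.

If the only nonzero component of $x$ is $x_j\in q_j\M$, then $\rho(x)Z$ has the single component $x_j\xi_j$. These vectors are dense in the subspace $q_j\H p_{j+1}$ of the $j$-th summand. In the same way, using $x_{j+1}\in\M q_{j+1}$, we see that $V$ contains $p_j\H q_{j+1}$.

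Finally let $m\in\{1,2\}$, $b\in p\M p$ and $x_j:=\theta^{mj}u_jbu_j^*$. Then
$$\rho(x)Z=(\theta^{mj}u_jyu_{j+1}^*)_j,\qquad y=bh-\theta^mhb=(1-\theta^m\Delta^{1/2})bh.$$
These $y$ are dense in $p\H p$, because $\theta^{-m}$ is not in the spectrum of $\Delta^{1/2}$ and $p\M ph$ is a core. So $V$ contains $(\theta^{mj}u_jyu_{j+1}^*)_j$ for all $y\in p\H p$ and $m=0,1,2$. Such vectors span $\bigoplus_jp_j\H p_{j+1}$. Thus $V=W_Z^\perp$.
\end{proof}

\begin{thm}\label{main}
For every standard form and every $Z\in\Lambda$,
$$T_Z\Lambda=L_Z+(\Lambda\cap W_Z),\qquad N_Z\Lambda=iL_Z,\qquad T_Z\Lambda\cap(-T_Z\Lambda)=L_Z.$$
In particular \eqref{lag} holds. If $W_Z=0$, then $T_Z\Lambda$ is a closed Lagrangian linear subspace of $(\H^3,\Omega)$.
\end{thm}

\begin{proof}
\emph{Step 1: The tangent cone.} One inclusion is Lemma~\ref{L}(i). For the other, let $Z_n=Z+\tau_nX+o(\tau_n)\in\Lambda$ with $\tau_n\downarrow0$. By Lemma~\ref{L}(ii)--(iii), $X=X_0+R$ with $X_0\in L_Z$ and $R=(R_j)\in W_Z$.

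Take $x=-x^*$ with $x_j\in q_j\M q_j$. Then $\rho(x)Z=0$, so $\ip{Z_n}{\rho(x)Z_n}=0$ implies $\ip X{\rho(x)X}=0$. The operator $\rho(x)$ preserves $W_Z$. It also preserves $L_Z$, since $\rho(x)Y(y)=0$ and $\rho(x)\rho(x')Z=\rho([x,x'])Z$. Hence $\ip{X_0}{\rho(x)X_0}=i\Omega(X_0,\rho(x)X_0)=0$, and we get $\ip R{\rho(x)R}=0$. The vectors $\bt(R_j)$ and $\bs(R_{j-1})$ are supported in $q_j$, so they are equal by \eqref{moment}.

Thus $R':=(R_1,R_2,J(R_1\bullet R_2))$ belongs to $\Lambda\cap W_Z$. By Lemma~\ref{L}(i) there are points $Z_n'=Z+\tau_n(X_0+R')+o(\tau_n)$ in $\Lambda$. The first two components of $Z_n-Z_n'$ are $o(\tau_n)$. By \eqref{lip} so is the third. Therefore $R=R'\in\Lambda$.

\emph{Step 2: The normal cone.} Every normal vector is orthogonal to $L_Z$, and $N_Z\Lambda$ is a convex cone containing the subspace $iL_Z$. It therefore suffices to show that $\nu\in N_Z\Lambda\cap W_Z$ implies $\nu=0$.

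Put $\xi_1^\tau:=\xi_1+\tau\nu_1$. By \eqref{AY} and Lemma~\ref{basic}(v), there is $\xi_2^\tau=\xi_2+O(\tau)$ with $\bt(\xi_2^\tau)=\bs(\xi_1^\tau)$. The corresponding point $Z_\tau\in\Lambda$ satisfies $Z_\tau-Z=O(\tau)$ by \eqref{lip}. The involution $g:=(1,1,p_3-q_3)\in U(\M)^3$ fixes $Z$ and sends $\nu$ to $(\nu_1,-\nu_2,-\nu_3)$. Hence
$$2\tau\|\nu_1\|^2=\Re\ip\nu{Z_\tau-Z}+\Re\ip\nu{gZ_\tau-Z}\le o(\tau).$$
So $\nu_1=0$, and by cyclic symmetry $\nu=0$.

\emph{Step 3: Conclusion.} Since $(-\xi)\bullet(-\eta)=\xi\bullet\eta$, the third component of a point of $\Lambda\cap(-\Lambda)$ vanishes. The three components have equal norms, so $\Lambda\cap(-\Lambda)=\{0\}$. Step~1 now gives $T_Z\Lambda\cap(-T_Z\Lambda)=L_Z$. The last assertion follows from Lemma~\ref{L}(iii).
\end{proof}

\begin{cor}\label{flows}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item If $f$ is a $C^1$ map from a Banach manifold to $\H^3$ with values in $\Lambda$, then $f^*\Omega=0$.
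\item The smooth functions on $\H^3$ that vanish on $\Lambda$ are closed under the Poisson bracket.
\item The local Hamiltonian flow of a real $C^2$ function $F$ on $\H^3$ preserves $\Lambda$ if and only if $F$ is constant on $\Lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the differential of $f$ takes values in the isotropic spaces $L_Z$. If $F$ is constant on $\Lambda$, then $\nabla F(Z)\in N_Z\Lambda=iL_Z$ for all $Z\in\Lambda$. This gives (ii), since $iL_Z$ is isotropic. It also gives $\pm i\nabla F(Z)\in L_Z$, so the flow preserves $\Lambda$ by Lemma~\ref{L}(i) and Brezis' theorem. Conversely, if the flow preserves $\Lambda$, then $i\nabla F(Z)\in L_Z$. Hence $\nabla F(Z)$ is orthogonal to $Z\in L_Z$, and $F$ is constant on every ray of $\Lambda$. So $F=F(0)$ on $\Lambda$.
\end{proof}

\begin{rem}
Applying Corollary~\ref{flows}(i) to the natural smooth map $\widetilde\H*\widetilde\H\to\Lambda$ recovers the multiplicativity in \cite[Prop.~6.11]{BO}. Note also that $W_Z=0$ whenever $\xi_1$ is cyclic and separating, since then $q_1=q_2=0$.
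\end{rem}

\section{Reconstruction of the von Neumann algebra}\label{S5}

We now prove the converse of Proposition~\ref{forward}. Up to Theorem~\ref{converse}, $\H\tto\P$ is an arbitrary Hilbertian groupoid, $J$ is its inversion, and $\overline X:=JXJ$ for a bounded operator $X$. The algebra will consist of the operators whose quadratic forms are constant on the target fibres. The main task is to show that these operators act by left translations.

\subsection{The cone of units}

\begin{lem}\label{cone}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item $\bt(\lambda\xi)=\bt(\xi)$ for $|\lambda|=1$.
\item If $k,l\in\P$ are orthogonal and $|\lambda|=1$, then $\bt(k+\lambda l)=k+l$.
\item $\P$ is a self-dual cone. Each $y=Jy$ is the difference of the orthogonal vectors $y_\pm:=\frac12(\bt(y)\pm y)\in\P$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply \eqref{CS} to $\xi$ and $\lambda\xi$. By Lemma~\ref{basic}(ii), this forces $\ip{\bt(\xi)}{\bt(\lambda\xi)}=\|\xi\|^2$, which gives the claim.

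(ii) Put $\xi:=k+\lambda l$ and $m:=\frac12(\bs(\xi)+\bt(\xi))$. By \eqref{CS}, $\|k\|^2=|\ip\xi k|\le\ip mk$, and likewise $\|l\|^2\le\ip ml$. So $\|k+l\|^2\le\ip m{k+l}$. As $\bs(\xi)$ and $\bt(\xi)$ have norm $\|k+l\|$, both are equal to $k+l$.

(iii) If $y=Jy$, then $y\bullet y=\bt(y)=\bs(y)$. The vectors $y_+,y_-$ are orthogonal by Lemma~\ref{basic}(ii). For two such vectors $y,y'$, condition (G2) says that $(\alpha,\beta)\mapsto\ip{y^\alpha}{y'^\beta}$ is positive definite on $(\mathbb Z/2)^2$, where powers are taken in the groupoid. Its four Fourier coefficients $\ip{y_\pm}{y'_\pm}$ are therefore nonnegative.

Let $\mathcal C$ be the set of all vectors $y_\pm$ and $\mathcal C^*$ its dual cone. We have $\P\subseteq\mathcal C\subseteq\mathcal C^*$. Any $y\in\mathcal C^*$ has real scalar products with all $J$-fixed vectors, so $y=Jy$. Then $0\le\ip y{y_-}=-\|y_-\|^2$, whence $y=\bt(y)\in\P$. Thus $\P=\mathcal C=\mathcal C^*$.
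\end{proof}

Let $\dd$ be the set of bounded operators $X$ such that $\ip k{Xl}=0$ for all orthogonal $k,l\in\P$. It is a weakly closed complex subspace, contains $1$, and is stable under $X\mapsto\overline X$. The next lemma goes back to Connes \cite{Co74}; we include its short proof.

\begin{lem}\label{der}
An operator $X=\overline X$ belongs to $\dd$ if and only if $e^{\tau X}\P\subseteq\P$ for all $\tau\in\mathbb R$. Moreover, $\dd$ is a Lie algebra.
\end{lem}

\begin{proof}
Let $k,l\in\P$ be orthogonal. If the function $\ip k{e^{\tau X}l}$ is nonnegative, its derivative at $0$ vanishes. Conversely, let $X=\overline X\in\dd$. On the $J$-fixed vectors, $\phi(y):=\frac12\dist(y,\P)^2=\frac12\|y_-\|^2$ has gradient $-y_-$. Along $y=e^{\tau X}k$ its derivative is $-\ip{y_-}{Xy}=\ip{y_-}{Xy_-}$, which is bounded in modulus by $2\|X\|\phi$. So $\phi$ stays zero. It follows that $e^{\tau X}\dd e^{-\tau X}\subseteq\dd$, because the elements with $X=\overline X$ span $\dd$. Differentiation gives the last claim.
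\end{proof}

\subsection{Quadratic forms that are constant on the fibres}
Let $\A$ be the set of bounded self-adjoint operators $a$ such that $\ip\xi{a\xi}$ depends only on $\bt(\xi)$. It is a weakly closed real subspace containing $1$.

\begin{lem}\label{A}
The following assertions hold.
\begin{enumerate}[{\rm(i)}]
\item $\A\subseteq\dd$.
\item $\A$ contains the spectral projections of its elements.
\item If $\ip\xi{a\xi}=\ip{\xi'}{a\xi'}$ for all $a\in\A$, then $\bt(\xi)=\bt(\xi')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma~\ref{cone}(ii), $\Re(\lambda\ip k{al})$ is independent of $\lambda$ on the unit circle.

(ii) Let $a\in\A$, $\bt(\xi)=\bt(\xi')$ and $\varepsilon>0$. By (G3), the fibre through $\xi+\varepsilon a\xi$ contains a vector $\xi'+\delta$ with $\|\delta\|\le\varepsilon\|a\xi\|+\varepsilon^2$. Comparing the values of the quadratic form of $a$ at these two vectors gives
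$$2\varepsilon\|a\xi\|^2=2\Re\ip{a\xi'}\delta+O(\varepsilon^2)\le2\varepsilon\|a\xi'\|\|a\xi\|+O(\varepsilon^2).$$
So $\|a\xi\|\le\|a\xi'\|$, and by symmetry $a^2\in\A$. Hence $\A$ contains all real polynomials in $a$, and the claim follows since $\A$ is weakly closed.

(iii) For $k\in\P$ let $S_k:=\bt^{-1}(k)^\perp$. By Lemma~\ref{cone}(i),
$$\dist(\zeta,\bt^{-1}(k))^2=\|\zeta\|^2+\|k\|^2-2\sup_{\bt(\eta)=k}|\ip\zeta\eta|.$$
So $S_k$ is a union of fibres by (G3). By (G3) again, $\dist(\cdot,S_k)$ is constant on fibres. Thus the projection $P_k$ onto $S_k^\perp$ belongs to $\A$. It fixes $k$, and by \eqref{CS} it annihilates every unit orthogonal to $k$.

We conclude by the argument of Powers and St\o rmer \cite{PS70}. Put $h:=\bt(\xi)$, $h':=\bt(\xi')$, $y:=h-h'$ and $P:=P_{y_+}$. Then $Py=y_+$, and
$$0=\ip h{Ph}-\ip{h'}{Ph'}=\ip{h+h'}{y_+}\ge\ip{h-h'}{y_+}=\|y_+\|^2.$$
By symmetry $y_-=0$ as well.
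\end{proof}

For a projection $P\in\A$ put
$$U:=2P-1,\qquad F_+:=\P\cap P\H,\qquad F_-:=\P\cap(1-P)\H.$$
Since $P\in\A$, we have $U\xi=\pm\xi$ if and only if $\bt(\xi)\in F_\pm$. On $F_\pm$ we also have $\overline U=\pm1$.

\begin{lem}\label{comm}
For every projection $P\in\A$, the operators $U$ and $\overline U$ commute, and $U\overline U\P\subseteq\P$. The set $F_\pm$ spans the joint eigenspace $\H_\pm$ on which $U=\overline U=\pm1$. Moreover,
\begin{equation}\label{alt}
[a,\overline b]=[\overline a,b]\qquad\text{for all }a,b\in\A.
\end{equation}
\end{lem}

\begin{proof}
First, a unit $k$ orthogonal to $F_+\cup F_-$ is zero. Indeed, by \eqref{CS} it is orthogonal to both eigenspaces of $U$.

The operators $C:=\frac12(U+\overline U)$ and $S:=\frac12(U-\overline U)$ belong to $\dd$, anticommute, and satisfy $C^2+S^2=1$. If $X$ is an odd polynomial in $C$, then $[S,[S,X]]=4(1-C^2)X$. By induction $\dd$ contains all odd polynomials in $C$. Being weakly closed, it contains all odd bounded Borel functions of $C$.

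Let $E_+,E_-$ be the spectral projections of $C$ for the open intervals $(0,1)$ and $(-1,0)$. Then $X:=E_+-E_-$ lies in $\dd$ and $\overline X=X$. By Lemma~\ref{der}, the projections
$$E_\pm=\lim_{\tau\to\infty}e^{\tau(\pm X-1)}$$
map $\P$ into $\P$. Their ranges are orthogonal to $F_+\cup F_-$, on which $C$ is $1$ or $-1$. So they annihilate $\P$, and therefore vanish. Thus $C^3=C$, whence $SC=0$ and $[U,\overline U]=4SC=0$.

The projection onto $\H_\pm$ is $\lim_{\tau\to\infty}e^{\tau(\pm C-1)}$. It maps $\P$ into $F_\pm$, so $F_\pm$ spans $\H_\pm$. Also $U\overline U=e^{i\pi S}$ preserves $\P$, since $\overline{iS}=iS\in\dd$.

Now let $P,Q\in\A$ be orthogonal projections. The commutation just proved, applied to $P$, $Q$ and $P+Q$, gives $T:=[P,\overline Q]=-[Q,\overline P]$. The first expression shows that $T$ commutes with $2Q-1$, and the second that it anticommutes with $2Q-1$. So $T=0$. By Lemma~\ref{A}(ii) and the spectral theorem, $[a,\overline a]=0$ for all $a\in\A$. Polarization gives \eqref{alt}.
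\end{proof}

\begin{lem}\label{transl}
Let $P\in\A$ be a projection, $U=2P-1$, $\eta\in\H$ and $h=\bt(\eta)$. Then $\bs(Uh)=h$ and $U\eta=(Uh)\bullet\eta$.
\end{lem}

\begin{proof}
Let $a\in\A$. By \eqref{alt},
$$T:=[P,\overline a]=[\overline P,a]=\overline T,$$
and $T\in\dd$. This operator anticommutes with both $U$ and $\overline U$, so it maps $\H_\pm$ into $\H_\mp$. Since $T\in\dd$ and $F_+\perp F_-$, it vanishes on $\H_+\oplus\H_-$. That is, $T(U+\overline U)=0$. Consequently the self-adjoint operator
$$X:=U\overline aU-\overline a=2TU$$
satisfies $\overline X=-X$, which implies $\ip h{Xh}=0$. Thus $\ip{JUh}{aJUh}=\ip h{ah}$ for all $a\in\A$. By Lemma~\ref{A}(iii), $\bs(Uh)=\bt(JUh)=h$.

This holds for every unit, in particular for $k:=U\overline Uh\in\P$. Since $J(Uh)=Uk$, we obtain $\bt(Uh)=\bs(Uk)=k$.

Let $U\zeta=\pm\zeta$, so that $l:=\bt(\zeta)\in F_\pm$. Consider the matrix \eqref{G} for the pairs $(Uh,\eta)$ and $(l,\zeta)$. Its entries satisfy
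$$G_{11}=\ip{U\overline Uh}l=\ip hl=G_{22},\qquad G_{12}=\ip{Uh}l=\pm\ip hl.$$
Hence $v_1=\pm v_2$ and $G_{13}=\pm G_{23}$, that is,
$$\ip{(Uh)\bullet\eta}\zeta=\pm\ip\eta\zeta=\ip{U\eta}\zeta.$$
The vectors $\zeta$ span $\H$, and the proof is complete.
\end{proof}

\subsection{The characterization}

\begin{thm}\label{converse}
A groupoid structure on a complex Hilbert space $\H$ is Hilbertian if and only if it is the standard groupoid of a standard form $(\M,\H,J,\P)$. The standard form is unique: $J$ is the inversion, $\P$ is the set of units, and $\M=\A+i\A$.
\end{thm}

\begin{proof}
By Proposition~\ref{forward} it remains to treat a Hilbertian groupoid. Put $\M:=\A+i\A$.

\emph{Step 1: $\M$ is a von Neumann algebra and $J\M J\subseteq\M'$.} Let $\Gamma$ be the group generated by the symmetries $2P-1$, for projections $P\in\A$. By Lemma~\ref{transl} and associativity, these generators satisfy
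\begin{equation}\label{left}
\bs(g\xi)=\bs(\xi),\qquad g(\xi\bullet\eta)=(g\xi)\bullet\eta.
\end{equation}
Hence so does every $g\in\Gamma$. With $h=\bt(\xi)$, Lemma~\ref{basic}(iv) gives
$$\ip\xi{g\xi}=\ip{h\bullet\xi}{(gh)\bullet\xi}=\ip h{gh}.$$
So $\Gamma\subseteq\M$. The space $\M$ is weakly closed, and by Lemma~\ref{A}(ii) the $*$-algebra $\operatorname{span}\Gamma$ is dense in it. Therefore $\M$ is a von Neumann algebra. For $a\in\A$, the quadratic form of $\overline a$ depends only on the source. By \eqref{left}, $\overline a$ commutes with $\Gamma$.

\emph{Step 2: $J\M J=\M'$.} Take self-adjoint $c\in\M'$ and $d\in J\M'J$. It suffices to show that they commute. Fix $\xi\in\H$ and put
$$h:=\bs(\xi),\qquad\xi':=e^{i\tau d}\xi=\xi+A,\qquad\xi'':=e^{i\tau c}\xi=\xi+B.$$
By Lemma~\ref{A}(iii), $\bt(\xi'')=\bt(\xi)$ and $\bs(\xi')=h$. So we may define $\kappa:=\xi^{-1}\bullet\xi''$ and $m:=\xi'\bullet\kappa$. Then
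$$m=\xi+A+B+K,\qquad K:=(R_\kappa-1)A.$$
Lemma~\ref{basic}(iv) gives $\ip m{\xi'}=\ip\kappa h=\ip{\xi''}\xi$ and $\ip m{\xi''}=\ip{\xi'}\xi$. As $\xi,\xi',\xi''$ have equal norms, these identities reduce to
$$\ip BA+\ip K{\xi'}=0,\qquad\ip AB+\ip K{\xi''}=0.$$
Subtracting, we find $2i\,\omega(A,B)=\ip K{A-B}$.

For $\zeta\in\bs^{-1}(h)$ we have $\|R_\kappa\zeta-\zeta\|=\|\kappa-h\|=\|B\|$. So the isometries $R_\kappa$ tend strongly to the identity on the closed span of $\bs^{-1}(h)$ as $\tau\to0$. Since $A/\tau$ converges in that space, $K=o(\tau)$. Hence $\omega(A,B)=o(\tau^2)$, which means $\omega(d\xi,c\xi)=0$. As $\xi$ is arbitrary, $[c,d]=0$.

\emph{Step 3: The remaining axioms of a standard form.} The cone $\P$ is self-dual by Lemma~\ref{cone}, and it is fixed by $J$. Let $z\in\M$ be a central projection. By Step~2, both $z$ and $\overline z$ lie in $\A$, so their ranges are unions of target fibres. If $\xi\in\overline z\H$, then $\bt(\xi)\in\overline z\H$. This vector is $J$-fixed, so it lies in $z\H$, and hence $\xi\in z\H$. Thus $\overline z\le z$, and conjugation by $J$ gives equality. It follows that $JzJ=z^*$ on the whole centre.

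Let $h,k\in\P$ and $x=\sum c_\alpha g_\alpha$ with $g_\alpha\in\Gamma$. By \eqref{left},
$$g_\alpha\overline{g_\beta}h=g_\alpha\bigl(h\bullet(g_\beta h)^{-1}\bigr)=(g_\alpha h)\bullet(g_\beta h)^{-1}.$$
Condition (G2), for the constant family $k$ and the family $(g_\alpha h)$, gives $\ip k{x\overline xh}\ge0$. By Kaplansky's density theorem this holds for all $x\in\M$. So $x\overline x\P\subseteq\P$.

\emph{Step 4: Identification of the groupoid.} The vector $\bt(\xi)\in\P$ defines the same functional on $\M$ as $\xi$, so it is the standard target of $\xi$. The inversions agree, and hence so do the source maps. If $h=\bt(\eta)$, then $R_\eta(gh)=g\eta$ for $g\in\Gamma$ by \eqref{left}. By linearity and strong density, $R_\eta(xh)=x\eta$ for all $x\in\M$. For a polar decomposition $\xi=uh$ this gives $\xi\bullet\eta=u\eta$.

Finally, suppose that the groupoid is the standard groupoid of a von Neumann algebra $\mathfrak N$ on $\H$. Then $\mathfrak N\subseteq\M$ by \eqref{expect}. The unitaries of $\mathfrak N'$ preserve the target fibres, so they commute with $\A$. Hence $\M\subseteq\mathfrak N$.
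\end{proof}

\begin{cor}
In every Hilbertian groupoid the graph of the multiplication satisfies \eqref{lag} at all points. The unitary operators that are isomorphisms between two standard groupoids are exactly the canonical implementations of $*$-isomorphisms of the algebras.
\end{cor}

\begin{proof}
The first claim follows from Theorems~\ref{main} and~\ref{converse}. By Theorem~\ref{converse}, a unitary is a groupoid isomorphism if and only if it intertwines the algebras, the conjugations and the cones. These conditions define the canonical implementation \cite{Ha75}.
\end{proof}

\section{Examples for type I factors}\label{S6}

We end by making the preceding results explicit in the simplest cases, which also show the role of the hypotheses of Theorem~\ref{converse}.

\begin{example}
For $\M=\mathbb C$ one finds
$$\Lambda=\{z\in\mathbb C^3:|z_1|=|z_2|=|z_3|,\ z_1z_2z_3\ge0\}.$$
This is the special Lagrangian cone of Harvey and Lawson \cite{HL82}. It is a cone over a 2-torus, so it is not a topological manifold at its vertex.

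For $\M=M_n(\mathbb C)$ and a point $Z$ whose components have rank $r$, Theorem~\ref{main} shows that $T_Z\Lambda$ is the product of a real vector space of dimension $3(n^2-(n-r)^2)$ with the cone $\Lambda$ of $M_{n-r}(\mathbb C)$.
\end{example}

\begin{example}
For an arbitrary type I factor, $\H$ is a space of Hilbert-Schmidt operators. Let $A=u|A|$ and $A'=u'|A'|$ be polar decompositions of such operators, and suppose that $A^*A=BB^*$ and $A'^*A'=B'B'^*$. Then \eqref{lip} reads
$$\|uB-u'B'\|_2\le\|A-A'\|_2+\|B-B'\|_2,$$
although $u$ does not depend continuously on $A$.
\end{example}

\begin{rem}
Neither (G2) nor (G3) can be omitted from Theorem~\ref{converse}, already for $\H=\mathbb C$. For (G2), transport the group law of each circle $|z|=r$ by a homeomorphism of the circle that fixes its unit and is not an automorphism.

For (G3), let $\psi(\lambda):=(1+2\lambda)/3$ on the unit circle $\mathbb T$. The circles $r\psi(\mathbb T)$, $r>0$, partition $\mathbb C\setminus\{0\}$. Declare $0$ a unit and put $r\psi(\lambda)\bullet r\psi(\mu):=r\psi(\lambda\mu)$. Since $\psi$ is positive definite, (G1) and (G2) hold. This groupoid is not standard, because $\bt$ does not preserve norms.

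We do not know whether Theorem~\ref{converse} remains true when (G3) is weakened to its consequence $\|\bt(\xi)\|=\|\xi\|$.
\end{rem}

\end{document}
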